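\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\J{{\mathcal J}}
\def\Q{{\mathcal Q}}
\def\T{{\mathcal T}}
\def\Ok{{\mathcal O}}
\def\reg{{\rm reg}}
\def\sing{{\rm sing}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A Dolbeault-Grothendieck lemma with $C^1$ solutions]{A Dolbeault-Grothendieck lemma with $C^1$ solutions on analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

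\begin{abstract}
We prove that a smooth $\dbar$-closed $(p,q)$-form on a reduced analytic space of pure dimension, with arbitrary singularities, is locally the restriction of a H\"older continuous $\dbar$-closed form in the ambient space. Hence the $\dbar$-equation with smooth right-hand side has local solutions that are $C^1$ across the singular set and smooth outside it. The solutions previously known in this generality may have poles. The class $C^1$ cannot be replaced by $C^{1,\alpha}$ for any fixed $\alpha>0$.
\end{abstract}

\maketitle

\section{Introduction}

The use of forms and currents in function theory rests on the \emph{Dolbeault-Grothendieck lemma}: if $\varphi$ is a smooth $\dbar$-closed $(p,q)$-form on a complex manifold and $q\geq 1$, then the equation
\begin{equation}\label{dbareq}
\dbar u=\varphi
\end{equation}
has smooth local solutions. The equation also makes sense on a reduced analytic space $Z$, which we always take to have pure dimension. Following \cite{BH}, one embeds $Z$ locally in an open set $\Omega\subseteq\C^N$, and identifies two smooth forms on $\Omega$ if they have the same pull-back under the inclusion $i:Z_\reg\to\Omega$. These are the forms on which currents on $Z$, and in particular residue currents, act. Thus $\varphi$ is $\dbar$-closed on $Z$ if $i^*\dbar\varphi=0$.

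A smooth $\dbar$-closed function on $Z$ is \emph{weakly holomorphic}, that is, holomorphic on $Z_\reg$ and locally bounded. Malgrange proved in \cite{M1} that it is even \emph{strongly holomorphic}, so it has local $\dbar$-closed extensions to the ambient space. In higher degree, smooth closed extensions need not exist, and neither need smooth solutions of \eqref{dbareq}, see \cite[Section~1]{AS}. Weakly holomorphic functions explain why. On a curve, the primitive $g$ of a strongly holomorphic $1$-form is in general only weakly holomorphic, so the smooth form $d\bar g$ has the non-smooth primitive $\bar g$. In \cite{La}, L\"ark\"ang developed a residue calculus for weakly holomorphic functions by pushing currents forward from the normalization. This gives no regularity on $Z$ itself, and in \cite[Section~5]{La} the shortage of smooth forms on $Z$ even obstructs multiplication of currents by such functions.

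It is therefore a basic question in what sense \eqref{dbareq} can be solved. Henkin and Polyakov \cite{HP} found local solutions on $Z_\reg$ when $Z$ is a complete intersection. By means of residue currents, Andersson and Samuelsson \cite{AS} removed the hypothesis on $Z$ for $p=0$, and Samuelsson Kalm \cite{SK} treated all $p$. Their solutions are currents on $Z$ which are smooth on $Z_\reg$, but they may have poles along $Z_\sing$. Bounded, H\"older continuous or $L^p$ solutions have been obtained for special singularities, such as curves, homogeneous varieties and canonical surfaces, see \cite{FG}, \cite{RZ}, \cite{LR} and \cite{ALRSW}. As far as we know, it has been open whether \eqref{dbareq} has even a locally bounded solution in general.

We will show that it always has a classical solution. More precisely, let $\Omega'\Subset\Omega$ be pseudoconvex. In Theorem~\ref{extension} we prove that there is an $\epsilon>0$ such that for every smooth $(p,q)$-form $\varphi$ with $i^*\dbar\varphi=0$, there is a form $\tilde\varphi$ of class $C^\epsilon$ on $\Omega'$ with
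\begin{equation}\label{exteq}
\dbar\tilde\varphi=0 \quad\text{and}\quad i^*\tilde\varphi=i^*\varphi.
\end{equation}
For $p=q=0$ this is Malgrange's theorem. For $q\geq1$ it follows that \eqref{dbareq} has a solution which is of class $C^1$ in the ambient space and smooth outside $Z_\sing$, Theorem~\ref{dolbeault}. Both statements are sharp in the H\"older scale. For each $\alpha>0$, Example~\ref{sharp} gives a plane curve and a polynomial form for which there is no solution of class $C^{1,\alpha}$.

The idea is to treat $\bar z$ as an independent variable $\bar w$, so that $\dbar$ becomes the exterior derivative in $w$, and then to contract $Z$ in the variable $w$ alone. Such a contraction does not have to be holomorphic, and it is enough that it is Lipschitz. Lipschitz contractions of subanalytic sets were constructed by Valette, who used them in \cite{V2} to solve the $d$-equation with bounded forms. In Section~\ref{sectlip} we adapt his method to get contractions at all points with one Lipschitz constant. In Section~\ref{secthom} we patch the resulting homotopies, in the spirit of Weil's proof of de Rham's theorem \cite{W}.

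Two difficulties remain. First, a smooth form determines a form in $(z,\bar w)$ only to infinite order along the diagonal. We therefore contract on smaller and smaller sc.\kern-.28em ales, and absorb the errors by a division lemma from Section~\ref{sectforms}. Second, the form in $(z,\bar w)$ is approximately closed only when $z$ and $w$ lie in the same local branch of $Z$. As for the zero sets in \cite{La}, this is handled through the normalization, see Section~\ref{sectpol}.

\begin{remark}
Our results are semi-global, and the smoothness of $\varphi$ is used in an essential way. The articles on special singularities cited above also treat data that are merely bounded or in $L^p$, and we make no claim about such data.
\end{remark}

\section{Smooth forms on an analytic space}\label{sectforms}

From now on, $Z$ is an analytic subset of pure dimension $n$ of an open set $\Omega\subseteq\C^N$, the open set $\Omega'\Subset\Omega$ is pseudoconvex, and $p$ is fixed. Forms on $Z_\reg$ are measured in the metric induced from $\C^N$, and H\"older conditions are meant locally. We write $O(r^\infty)$ for a quantity which is $O(r^l)$ for every $l$ as $r\to0$.

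We use two theorems of Malgrange, \cite[Chapter~VI]{M2}. The sheaf $\E$ of smooth functions is flat over $\Ok$, and a submodule of $\E(U)^l$ generated by finitely many real analytic mappings is closed.

Let $\J\subseteq\Omega^p$ be the coherent sheaf of holomorphic $p$-forms $c$ on $\Omega$ with $i^*c=0$, and put $\J_q=\J\wedge\E_{0,q}$. Forms in $\J_q$ vanish on $Z$ in the sense of the introduction. The converse is false: if $p=0$ and $f$ is a generator of the ideal of $Z$, then $d\bar f$ does not belong to $\J_1$ in general. By flatness, $(\J_\bullet,\dbar)$ is a fine resolution of $\J$. Hence, by Cartan's Theorem~B,
\begin{equation}\label{cartan}
H^q(\J_\bullet(\Omega'),\dbar)=0,\qquad q\geq 1.
\end{equation}
Moreover,
\[
\Q_q=\E_{p,q}(\Omega')/\J_q(\Omega')
\]
is a Fr\'echet space, and we write $[\gamma]$ for the class of $\gamma$. Both $\dbar$ and the evaluation of $i^*\gamma$ at a point are continuous on $\Q_q$.

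The next lemma estimates a holomorphic form modulo $\J_0$ by its values on $Z$. What matters is that the loss is polynomial in the radius.

\begin{lma}\label{division}
Let $K\subseteq Z$ be compact and $k\geq0$. There are $M,M'$ such that the following holds for all $x\in K$ and all small $\delta>0$. If $c$ is a holomorphic $p$-form on $B(x,\delta)$, then there is a smooth form $c'$ on $B(x,\delta^M)$ such that $c-c'$ is a section of $\J_0$ and
\[
\|c'\|_{C^k}\leq\delta^{-M'}\sup|i^*c|.
\]
\end{lma}

\begin{proof}
The statement is local, and we may assume that $\sup|i^*c|=1$. Choose a polydisc $U=U'\times U''$ such that the projection $\pr:Z\cap U\to U'\subseteq\C^n$ is a branched covering, say of degree $d$. The sheaf $\F=\pr_*(\Omega^p/\J)$ is coherent and torsion-free. After shrinking $U$, it is generated by holomorphic forms $g_1,\dots,g_m$ on $U$.

Take bounded holomorphic $p$-vector fields $\xi_1,\dots,\xi_l$ on $U$, tangent to $Z_\reg$, which span $\bigoplus_{\pr\zeta=z'}\Lambda^pT_\zeta Z$ for one unramified fiber, and hence for a generic one. Then
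\[
\lambda(a)(z')=\Big(\sum_{\pr\zeta=z'}\langle a,\xi_j\rangle(\zeta)\Big)_{j=1}^l
\]
defines an injective morphism $\lambda:\F\to\Ok_{U'}^l$.

Let $B'=B(\pr x,2\delta^M)$ with $M=2d$. On $Z$, each coordinate satisfies a monic equation of degree $d$ over $U'$. Hence the connected components of $Z\cap\pr^{-1}B'$ have diameter $O(\delta^2)$. Let $\tilde c\in\F(B')$ be equal to $c$ on the components which meet $B(x,\delta^M)$, and to $0$ on the others. Then $|\lambda(\tilde c)|\leq C$, and $\tilde c=\sum b_jg_j$ with $b_j\in\Ok(B')$.

Let $\chi$ be a standard cut-off function in $B'$ which is $1$ on $B(\pr x,\delta^M)$. Then $\chi\lambda(\tilde c)$ belongs to the closed submodule of $\E(U')^l$ generated by the $\lambda(g_j)$. By the open mapping theorem and Cauchy's estimates, $\chi\lambda(\tilde c)=\sum a_j\lambda(g_j)$, where the $a_j$ are smooth and, on a fixed compact set,
\[
\|a_j\|_{C^k}\leq C\|\chi\lambda(\tilde c)\|_{C^{k'}}\leq C'\delta^{-Mk'}.
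\]
Here $k'$, $C$ and $C'$ do not depend on $x$, $\delta$ or $c$. By flatness, $(a_j-\chi b_j)_j$ is locally a smooth combination of holomorphic relations between the $\lambda(g_j)$. As $\lambda$ is injective, these are relations between the $g_j$ modulo $\J$. Thus we can take $c'=\sum a_jg_j$.
\end{proof}

\section{Polarization of $\dbar$-closed forms}\label{sectpol}

On $\Omega\times\Omega$, with coordinates $(z,w)$, we use the differential
\[
D=\dbar_z+d_w.
\]
If $\Xi$ is a form on the product, we let $\Delta^*\Xi$ be the form obtained by the substitution $w=z$, $d\bar w=d\bar z$, $dw=0$. Then $\Delta^*D=\dbar\Delta^*$.

The diagonal is maximally totally real in $\C^N\times\overline{\C^N}$. Hence every $f\in\E(\Omega)$ has an almost holomorphic extension, that is, a smooth function on $\Omega\times\Omega$ whose Taylor series at each point $(x,x)$ is
\[
\sum_{\alpha,\beta}\frac{\partial^\alpha\dbar^\beta f(x)}{\alpha!\beta!}(z-x)^\alpha(\bar w-\bar x)^\beta.
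\]

\begin{df}
A \emph{polarization} of a smooth $(p,q)$-form $\varphi$ is a form $\Phi$ obtained by replacing each coefficient of $\varphi$ by such an extension, and each $d\bar z_j$ by $d\bar w_j$.
\end{df}

Thus $\Delta^*\Phi=\varphi$, and all derivatives of $\Phi$ which involve $\partial/\partial\bar z$ or $\partial/\partial w$ are $O(|z-w|^\infty)$.

\begin{prop}\label{flat}
Assume that $i^*\dbar\varphi=0$, and let $K\subseteq\Omega$ be compact. If $z,w\in K$ are joined by a path in $Z_\reg$ of diameter at most $r$, then the restriction of $\dbar_w\Phi$ to $T_zZ\times T_wZ$ is $O(r^\infty)$, uniformly in $z$ and $w$.
\end{prop}

It is not enough that $|z-w|\leq r$, as the following example shows.

\begin{ex}
Let $Z=\{z_1z_2=0\}\subseteq\C^2$ and $\varphi=z_1\bar z_2$, with $\Phi=z_1\bar w_2$. If $z$ lies on the first axis and $w$ on the second, then the restriction of $\dbar_w\Phi=z_1d\bar w_2$ has norm comparable to $|z|$.
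\end{ex}

Let $\pi:Y\to Z$ be a resolution of singularities of the Nash blow-up of $Z$. The tangent bundle of $Z_\reg$ then extends to a holomorphic subbundle $\T$ of $Y\times\C^N$. The mapping $\pi$ factors through the normalization $Z'$, and the fibers of $Y\to Z'$ are connected.

If $a$ is a $k$-form whose coefficients are formal holomorphic power series at $x=\pi(y)$, then $a$ induces a formal section $a_y$ of $\Lambda^k\T^*$ at $y$.

\begin{lma}\label{formal}
If $y$ and $y'$ lie in the same fiber $E$ of $Y\to Z'$ and $a_y=0$, then $a_{y'}=0$.
\end{lma}

\begin{proof}
Since $E$ is connected, we may assume that $y$ and $y'$ lie in one irreducible component $E_0$ of $E$. Let $s_l$ be the holomorphic section of $\Lambda^k\T^*$ induced by the terms of $a$ of degree less than $l$. Since $a_y=0$, the coefficients of $s_l$ belong to $\mathfrak m_x^l\hat\Ok_{Y,y}$, and hence to $\mathfrak m_x^l\Ok_{Y,y}$. So $s_l$ vanishes to order $l$ at all points of $E$ near $y$. This is an analytic condition, and therefore it holds on all of $E_0$. Thus $a_{y'}$ vanishes to order $l$ for every $l$.
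\end{proof}

\begin{proof}[Proof of Proposition~\ref{flat}]
The form $\dbar_w\Phi$ induces a smooth section $s$ of $\Lambda^p\T^*\boxtimes\overline{\Lambda^{q+1}\T^*}$ over $Y\times Y$, and it is $|s|$ that we have to estimate. Since $i^*\dbar\varphi=0$, the section vanishes on the diagonal. We claim that it vanishes to infinite order on $W=Y\times_{Z'}Y$.

Fix $y\in Y$, coordinates $\zeta$ centered at $y$, and a holomorphic frame $(e_I)$ of $\Lambda^p\T^*$. Substituting $z=\pi(\zeta)$ in the Taylor series of $\dbar_w\Phi$, we find formal holomorphic forms $a^{\alpha,I}$ at $\pi(y)$ such that the Taylor series of $s$ at any point $(y,y')\in W$ is
\[
\sum_{\alpha,I}\zeta^\alpha e_I\otimes\overline{a^{\alpha,I}_{y'}}.
\]
For $y'=y$ this series is holomorphic in the first variable, antiholomorphic in the second, and zero on the diagonal. Hence it is zero, so $a^{\alpha,I}_y=0$. The claim now follows from Lemma~\ref{formal}.

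Locally on $Z$, let $g=(g_1,\dots,g_m)$ be generators of the module of weakly holomorphic functions. Then $W$ is defined by $\pi(y)=\pi(y')$ and $g(y)=g(y')$. By Taylor's formula and the \L ojasiewicz inequality,
\[
|s(y,y')|\leq C_l\big(|\pi(y)-\pi(y')|+|g(y)-g(y')|\big)^l
\]
for every $l$. Each $g_j$ satisfies a monic equation, say of degree $d$, with strongly holomorphic coefficients. Along the given path, $g_j$ therefore stays within $O(r^{1/d})$ of the roots of this equation at $z$. As $g_j$ is continuous on $Z_\reg$, we get $|g(z)-g(w)|=O(r^{1/d})$, and the proposition follows.
\end{proof}

\section{Lipschitz contractions of an analytic space}\label{sectlip}

In this section, subanalytic means globally subanalytic. We refer to \cite{DM} for the basic properties of such sets and functions. We write $f\sim g$ if $f/C\leq g\leq Cf$ for some constant $C$.

\begin{df}
An \emph{$L$-contraction} at $x\in\R^m$ of radius $\rho$ is a mapping $h:[0,1]\times B(x,\rho)\to\R^m$ such that $h(1,w)=w$, $h(0,w)=x$ and
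\[
|h(s,w)-h(s,v)|\leq L|w-v|,\qquad |h(s,w)-h(s',w)|\leq L|s-s'||w-x|.
\]
It \emph{preserves} a set $V$ if $h(s,w)\in V$ whenever $w\in V$ and $s>0$.
\end{df}

\begin{prop}\label{contractions}
Let $A\subseteq Z$ be compact and subanalytic. There are constants $L,M\geq1$ and $c>0$, and closed sets $\emptyset=A_{-1}\subseteq A_0\subseteq\dots\subseteq A_m=A$, with the following property. At each $x\in A_k\setminus A_{k-1}$ there is an $L$-contraction $h_x$ of radius $c\dist(x,A_{k-1})^M$ which preserves $Z_\reg$.
\end{prop}

Here the distance to the empty set is $1$. At a single point, such a contraction is constructed in \cite{V2}. We need $L$ to be independent of $x$, and we need control of the radius. We therefore give a proof, following Valette's method. It relies on two results from \cite{V1}, see also \cite{V2}.
\begin{itemize}
\item[(V1)] If $X\subseteq\R^m$ is subanalytic with empty interior, then there is a subanalytic bi-Lipschitz homeomorphism of $\R^m$ which maps $X$ into a finite union of graphs of subanalytic Lipschitz functions on $\R^{m-1}$.
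\item[(V2)] If $f:\R^m\to[0,\infty)$ is subanalytic, then there is a finite subanalytic partition of $\R^m$ such that on each piece, $f$ is either zero or $\sim$ a product of rational powers of distances to subanalytic sets.
\end{itemize}

\begin{lma}\label{monotone}
Let finitely many subanalytic functions $f:\R^m\to[0,\infty)$ be given. There are a constant $L$ and a subanalytic mapping $(x,s,w)\mapsto h_x(s,w)$ such that for each $x$, on some ball around $x$, the mapping $h_x$ is an $L$-contraction with the following property. If $f$ is one of the functions, $\kappa\in\R$, and $f(w)=O(|w-x|^\kappa)$ as $w\to x$, $w\neq x$, then
\begin{equation}\label{monotoneeq}
f(h_x(s,w))\leq Ls^\kappa f(w),\qquad 0<s\leq1,\ w\neq x.
\end{equation}
\end{lma}

If the characteristic function of $\R^m\setminus V$ is among the functions, then \eqref{monotoneeq} with $\kappa=0$ says that $h_x$ preserves $V$.

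\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $w=(w',y)$ and $x=(x',y_0)$.

We first prepare the functions, independently of $x$. Apply (V2). After refining the partition, we may replace the sets occurring there by their boundaries. The lemma is invariant under subanalytic bi-Lipschitz homeomorphisms. By (V1) we may thus assume that these sets, and the boundaries of the pieces, lie in the graphs of finitely many Lipschitz functions $\xi_j$. The distance to a subset of the graph of $\xi_j$ is $\sim\max(|y-\xi_j(w')|,d(w'))$, where $d$ is the distance to its projection.

Add the Lipschitz graphs $\xi_j\pm d$, for all these $d$, as well as $(\xi_j+\xi_k)/2$ and $\xi_j\pm|\xi_j-\xi_k|$. Rearrange all the graphs pointwise as Lipschitz functions $\eta_1\leq\dots\leq\eta_e$. Partition $\R^{m-1}$ into finitely many connected subanalytic pieces, on each of which the order between the graphs, and between the functions $d$, $|\xi_j-\xi_k|$ and $0$, is constant. By a \emph{band} we mean a component of the complement of the graphs over such a piece.

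On a band, one of the $\xi_j$, say $\xi$, is the nearest to $y$, and $|y-\xi_k|\sim\max(|y-\xi|,|\xi-\xi_k|)$. All the maxima and minima involved are attained by the same term throughout the band. Hence on a band each $f$ is either zero or satisfies
\begin{equation}\label{prepared}
f(w)\sim|y-\xi(w')|^\alpha a(w'),\qquad a>0.
\end{equation}

Apply the induction hypothesis to the following functions, extended by zero where they are not defined:
\begin{itemize}
\item the characteristic functions of the complements of the pieces;
\item the differences $\eta_{j+1}-\eta_j$ and the functions $f(w',\eta_j(w'))$;
\item the functions $a$, and the boundary values of the right-hand side of \eqref{prepared} at the two sides of the band, when they are finite.
\end{itemize}
We obtain contractions $h'=h'_{x'}$, and we write $w'_s=h'(s,w')$.

Near $x$, only the graphs through $x$ are present. We set $h_x(s,w)=(w'_s,y_s)$, where $y_s$ is defined as follows. Between two consecutive graphs $\eta$ and $\eta+g$ through $x$, we put
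\begin{equation}\label{between}
y=\eta(w')+\lambda g(w'),\qquad y_s=\eta(w'_s)+\lambda g(w'_s).
\end{equation}
Above the highest, or below the lowest, graph $\eta$ through $x$, we put
\begin{equation}\label{outside}
y=\eta(w')+t,\qquad y_s=\eta(w'_s)+st.
\end{equation}
If no graph passes through $x$, we use \eqref{outside} with $\eta\equiv y_0$.

By induction, $g(w'_s)\leq Cg(w')$. This shows that $h_x$ is well defined and continuous. It also shows that the derivatives of $y_s$ in $w$ are bounded independently of $x$, since the only quotient which occurs in them is $g(w'_s)/g(w')$. Clearly $|\partial_sy_s|\leq C|w-x|$. Being continuous and subanalytic, $h_x$ is therefore an $L$-contraction with $L$ independent of $x$. Near $x$ it preserves the graphs and the bands.

It remains to prove \eqref{monotoneeq}. On a graph through $x$ we have $|w-x|\sim|w'-x'|$, so it follows by induction. Next consider a band as in \eqref{between}. By symmetry we may assume that $b=\eta-\xi\geq0$. Since $b+\lambda g\sim\max(b,\lambda(b+g))$, the function $f$ is $\sim$ the maximum or the minimum, according to the sign of $\alpha$, of
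\[
b^\alpha a\quad\text{and}\quad\lambda^\alpha(b+g)^\alpha a.
\]
The first term is omitted if $b=0$. On this band, too, $|w-x|\sim|w'-x'|$. So the boundary values $b^\alpha a$ and $(b+g)^\alpha a$ are $O(|w'-x'|^\kappa)$, and \eqref{monotoneeq} follows by induction because $\lambda$ is unchanged.

Finally consider a band as in \eqref{outside}, say with $t>0$. If the graph of $\xi$ passes through $x$, put $b=\eta-\xi$, so that $0\leq b\leq C|w'-x'|$. Then $f$ is $\sim$ the maximum or the minimum of
\[
b^\alpha a\quad\text{and}\quad t^\alpha a,
\]
with the same convention for $b=0$. Letting $t\to0$, and taking $t=|w'-x'|$, we get
\[
b^\alpha a=O(|w'-x'|^\kappa),\qquad a=O(|w'-x'|^{\kappa-\alpha}).
\]
By induction, $h_x$ multiplies both terms by at most $Cs^\kappa$ when $w'\neq x'$. If the band contains points with $w'=x'$, then $\alpha\geq\kappa$, and \eqref{monotoneeq} holds at those points as well. If the graph of $\xi$ does not pass through $x$, then $|y-\xi|$ is constant up to a factor $2$ near $x$. The same argument then applies with $\alpha=0$, for all small $t$ in the band.
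\end{proof}

\begin{proof}[Proof of Proposition~\ref{contractions}]
Let $K\subseteq\Omega$ be a compact subanalytic neighborhood of $A$. Lemma~\ref{monotone} gives a subanalytic family of $L$-contractions which preserve $Z_\reg\cap K$. For $x\in A$, let $2\rho(x)$ be the supremum of the radii at most $1$ for which $h_x$ is an $L$-contraction preserving $Z_\reg$ on a ball contained in $K$. Then $\rho$ is positive and subanalytic.

A subanalytic function is continuous outside a closed subanalytic set of lower dimension. So we can choose closed subanalytic sets $A_k$ such that $\rho$ is continuous on each $A_k\setminus A_{k-1}$. The minimum of $\rho$ on $\{x\in A_k:\dist(x,A_{k-1})\geq t\}$ is then a positive subanalytic function of $t$, and hence at least $ct^M$.
\end{proof}

\section{Homotopy operators near the diagonal}\label{secthom}

Let $V_R=\{(z,w):z\in\Omega',\ |w-z|<R\}$, and let $\|\Xi\|$ denote the supremum norm of a form on $V_R$. We say that $\Xi$ is \emph{constant over} an open set $U$ if, for $z\in U$, it contains no $dw$ or $d\bar w$ and its coefficients do not depend on $w$. It is then just a form on $U$. We write $Z_t=\{z\in\Omega':\dist(z,Z)<t\}$.

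\begin{prop}\label{operators}
There are constants $\Lambda\geq3$, $B\geq1$ and $C$ such that for all small $r>0$ there are linear operators $S_r$ and $H_r$, from smooth forms on $V_{\Lambda r}$ to smooth forms on $V_{r^B}$, with the following properties.
\begin{itemize}
\item[(a)] $DS_r=S_rD$ and $1-S_r=DH_r+H_rD$.
\item[(b)] $\|S_r\Xi\|\leq C\|\Xi\|$, $\|H_r\Xi\|\leq Cr\|\Xi\|$ and
\[
\|\nabla_zS_r\Xi\|+\|\nabla_zH_r\Xi\|\leq C(r^{-B}\|\Xi\|+\|\nabla_z\Xi\|).
\]
\item[(c)] $S_r\Xi$ is constant over $Z_{r^B}$. If $\Xi$ is constant over $Z_{3r}$, then $S_r\Xi=\Xi$.
\end{itemize}
\end{prop}

We will also need the explicit form of the operators, which is given in the proof.

\begin{proof}
Apply Proposition~\ref{contractions} to a set $A$ which contains all points of $Z$ close to $\overline{\Omega'}$. It is convenient to have smooth contractions. Given $x$ and a scale $t>0$, we mollify $h_x$ and correct the values at $s=0,1$ by a term which is affine in $s$. After enlarging $L$ once and for all, we get a smooth mapping $\tilde h_x$ on a slightly smaller ball, with $\tilde h_x(1,w)=w$, $\tilde h_x(0,w)=x$ and
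\begin{equation}\label{smoothh}
|\tilde h_x-h_x|\leq e^{-1/t},\qquad|\nabla_w\tilde h_x|\leq L,\qquad|\partial_s\tilde h_x|\leq L(|w-x|+t).
\end{equation}
Put $\Lambda=(8L)^{2N+1}$.

We first describe one \emph{step}. It depends on a scale $t$ and on a set $E\subseteq A$ of points at which the contractions have radius at least $\Lambda t$. Choose a maximal $t$-separated subset $\{x_a\}$ of $E$. Take smooth functions $\chi_a(z)$ with compact support in $B(x_a,3t)$ and $|\nabla^k\chi_a|\leq C_kt^{-k}$, such that $\chi=\sum\chi_a$ is $1$ on the $t$-neighborhood of $E$. The balls have bounded overlap.

Let $I_a\Xi$ be the integral over $s\in[0,1]$ of the pull-back of $\Xi$ under $(s,z,w)\mapsto(z,\tilde h_{x_a}(s,w))$. Let $e_a\Xi$ be the pull-back under $(z,w)\mapsto(z,x_a)$. Then $DI_a+I_aD=1-e_a$. With $I=\sum\chi_aI_a$ we get
\begin{equation}\label{Qdef}
Q:=1-DI-ID=(1-\chi)+\sum\chi_ae_a-\sum\dbar\chi_a\wedge I_a.
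\end{equation}
The operator $Q$ commutes with $D$, so
\begin{equation}\label{stepdef}
S=Q^{2N+1}\quad\text{and}\quad H=I(1+Q+\dots+Q^{2N})
\end{equation}
satisfy $DS=SD$ and $1-S=DH+HD$.

If $z\in\supp\chi_a$ and $t\leq R\leq(8L)^{2N}t$, then
\begin{equation}\label{propagation}
|w-z|<R\quad\text{implies}\quad|\tilde h_{x_a}(s,w)-z|<8LR,
\end{equation}
and the same holds for $h_{x_a}$. Hence $S$ and $H$ take forms on $V_{\Lambda t}$ to forms on $V_t$. By \eqref{smoothh}, $I_a$ has norm at most $Ct$, which compensates for $|\dbar\chi_a|\leq C/t$. Thus $S$ has norm at most $C$, and $H$ has norm at most $Ct$. Since $\nabla_z$ commutes with $I_a$ and $e_a$, it costs at most a factor $C/t$.

The operator $I_a$ lowers the total degree in $dw$ and $d\bar w$, which is at most $2N$, and $e_a$ produces constant forms. Hence $S\Xi$ is constant over the $t$-neighborhood of $E$. If $\Xi$ is constant over some open set, then $I_a\Xi=0$ and $e_a\Xi=\Xi$ there, so $S\Xi=\Xi$ there. The same is true outside the supports of the $\chi_a$.

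Now let $t_0=r$ and $E_0=A_0$, and for $1\leq k\leq m$ let
\[
t_k=t_{k-1}^{M+1},\qquad E_k=\{x\in A_k:\dist(x,A_{k-1})\geq t_{k-1}/2\}.
\]
For small $r$ we have $\Lambda t_k\leq t_{k-1}$, and the contractions at points of $E_k$ have radius at least $\Lambda t_k$. Let $S^{(k)}$ and $H^{(k)}$ be the operators of the step $(t_k,E_k)$, and put
\[
S_r=S^{(m)}\cdots S^{(0)},\qquad H_r=\sum_{k=0}^mH^{(k)}S^{(k-1)}\cdots S^{(0)}.
\]
Then (a) and (b) hold with $B=(M+1)^m$.

A point within $t_k$ of $A_k$ is within $t_k$ of $E_k$, or within $t_{k-1}$ of $A_{k-1}$. So each point of $Z_{r^B}$ lies in the $t_k$-neighborhood of $E_k$ for some $k$. This gives (c).
\end{proof}

\section{The extension theorem}\label{sectext}

With the operators from the previous section, we can now extend $\dbar$-closed forms to the ambient space.

\begin{thm}\label{extension}
Let $Z$ be an analytic subset of pure dimension of $\Omega\subseteq\C^N$, and let $\Omega'\Subset\Omega$ be pseudoconvex. There is an $\epsilon\in(0,1)$ with the following property. If $\varphi$ is a smooth $(p,q)$-form on $\Omega$ with $i^*\dbar\varphi=0$, then there is a $(p,q)$-form $\tilde\varphi$ of class $C^\epsilon$ on $\Omega'$ such that $\dbar\tilde\varphi=0$ in the sense of currents and $i^*\tilde\varphi=i^*\varphi$. Moreover, $\tilde\varphi-\varphi$ is a locally uniform limit of forms in $\J_q(\Omega')$.
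\end{thm}

If $\dbar\varphi$ belonged to $\J_{q+1}$, then \eqref{cartan} would give a smooth extension. We will approximate $\dbar\varphi$ by forms $\omega_j$ which almost belong to $\J_{q+1}$, and whose differences have small primitives.

Let $\Phi$ be a polarization of $\varphi$, and put $\Psi=D\Phi$. Then $D\Psi=0$ and $\Delta^*\Psi=\dbar\varphi$. Take $r_0$ small, and let
\[
r_{j+1}=r_j^{B+1},\qquad\delta_j=r_j^B,\qquad S_j=S_{r_j},\qquad H_j=H_{r_j},
\]
so that $\Lambda r_{j+1}\leq\delta_j$. By Proposition~\ref{operators}, $\Psi-S_j\Psi=DH_j\Psi$ and $S_{j+1}S_j\Psi=S_j\Psi$. Hence, on $V_{\delta_{j+1}}$,
\begin{equation}\label{telescope}
S_{j+1}\Psi-S_j\Psi=DS_{j+1}H_j\Psi.
\end{equation}

We have no useful bounds for derivatives in $w$, so we average before restricting to the diagonal. Let $\theta$ be a test function in the unit ball with integral $1$. Define $\Delta_v^*$ like $\Delta^*$, but with $w=z+v$, and put
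\[
R_t\Xi=\int\Delta_{tv}^*\Xi\,\theta(v)\,dV(v).
\]
Then $R_tD=\dbar R_t$, and
\begin{equation}\label{Rest}
\|R_t\Xi\|\leq C\|\Xi\|,\qquad\|\nabla R_t\Xi\|\leq C(t^{-1}\|\Xi\|+\|\nabla_z\Xi\|).
\end{equation}
Let $\iota_v$ denote contraction with the constant real vector field $v$ in the variable $w$. The derivative along this field is $D\iota_v+\iota_vD$. Since $DS_j\Psi=0$, we get $(R_{\delta_j}-R_{\delta_{j+1}})S_j\Psi=\dbar G_j$, where
\[
G_j=\int_{\delta_{j+1}}^{\delta_j}\int\Delta_{tv}^*(\iota_vS_j\Psi)\,\theta(v)\,dV(v)\,dt.
\]
We now define smooth forms on $\Omega'$, of bidegree $(p,q+1)$ and $(p,q)$ respectively, by
\[
\omega_j=R_{\delta_j}S_j\Psi,\qquad\nu_j=R_{\delta_{j+1}}S_{j+1}H_j\Psi-G_j.
\]
By \eqref{telescope}, \eqref{Rest} and Proposition~\ref{operators}(b),
\begin{equation}\label{nuest}
\omega_{j+1}-\omega_j=\dbar\nu_j,\qquad\|\nu_j\|\leq Cr_j,\qquad\|\nabla\nu_j\|\leq Cr_j^{-B(B+1)}.
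\end{equation}

So far we have used neither that $i^*\dbar\varphi=0$, nor that the contractions preserve $Z_\reg$. Both enter in the following lemma.

\begin{lma}\label{negligible}
The classes $[\nu_j]\in\Q_q$ and $[\omega_{j+1}]\in\Q_{q+1}$ are $O(r_j^\infty)$ in every continuous seminorm.
\end{lma}

\begin{proof}
Write $r=r_j$ and $\delta=\delta_{j+1}$, which is a fixed power of $r$. Let $\gamma$ be $\nu_j$ or $\omega_{j+1}$. By Proposition~\ref{operators}(c), $G_j=0$ on $Z_\delta$, and there $\gamma$ equals the constant form $S_{j+1}H_j\Psi$ or $S_{j+1}\Psi$.

Expand this form by means of \eqref{Qdef} and \eqref{stepdef}. The operators $I_a$ and $e_a$ commute up to sign with forms in $z$. So each term is a word in these operators, applied to $\Psi$ and multiplied by a form $\beta(z)$. Up to sign, $\beta$ is a product of a bounded number of factors $\chi_a$, $\dbar\chi_a$ and $1-\chi$. In particular, each $C^k$-norm of $\beta$ is bounded by a power of $1/\delta$.

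Near any point of $Z_\delta$, we have $\chi=1$ in one of the steps of $S_{j+1}$. Hence only words of length at least $2N+1$ contribute there. For degree reasons, such a word is zero unless it contains some $e_a$. It is also zero if some $I_a$ is applied after an $e_a$, while further $e_a$ have no effect. Thus the non-zero words reduce to $e_aI_{a_l}\cdots I_{a_1}$.

Fix $x\in Z$ in a compact subset of $\Omega'$, and let $U=B(x,\delta/2)$. We have seen that on $U$, the form $\gamma$ is a sum of a bounded number of terms
\[
\beta(z)\wedge\int_\sigma\Psi(z,\cdot),\qquad
\sigma(s_1,\dots,s_l)=\tilde h_{x_{a_1}}(s_1,\dots\tilde h_{x_{a_l}}(s_l,x_a)\dots).
\]
We only keep terms for which $\beta(z_0)\neq0$ for some $z_0\in U$. The cube $\sigma$ has bounded Lipschitz constant, and by \eqref{propagation} it lies in $B(z_0,\Lambda r)$. The form $\Psi-\dbar_w\Phi$ vanishes to infinite order on the diagonal, so its contribution is $O(r^\infty)$ in every $C^k$-norm. It remains to study the $(p,0)$-form
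\[
c(z)=\int_\sigma\dbar_w\Phi(z,\cdot).
\]

We claim that $i^*c=O(r^\infty)$ on $U\cap Z_\reg$. For $z$ in this set, use the original contractions to define
\[
F(s_1,\dots,s_l,s)=h_{x_{a_1}}(s_1,\dots h_{x_{a_l}}(s_l,h_{x_a}(s,z))\dots).
\]
Since $|z-z_0|<\delta$, it follows from \eqref{propagation} that $F$ is defined and has values in $B(z_0,\Lambda r)$. It maps $(0,1]^{l+1}$ into $Z_\reg$, and $F(1,\dots,1)=z$. So every point of $F((0,1]^{l+1})$ is joined to $z$ by a path in $Z_\reg$ of diameter at most $2\Lambda r$. By Proposition~\ref{flat}, the integral of $\dbar_w\Phi(z,\cdot)$ over the Lipschitz cube $F(\cdot,s)$, restricted to $T_zZ$, is $O(r^\infty)$ uniformly in $s>0$.

For small $s$, the cubes $F(\cdot,s)$ and $\sigma$ differ by $O(e^{-1/r})$, by \eqref{smoothh}. Both have bounded Lipschitz constants. By Stokes' theorem, applied to the linear homotopy between them, the two integrals differ by $O(e^{-1/r})$. This proves the claim.

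All derivatives of $c$ are bounded on $U$, and those which involve $\partial/\partial\bar z$ are $O(r^\infty)$. Fix $k$, and let $c_d$ be the holomorphic Taylor polynomial of $c$ at $x$ of degree $d>k$. Then $\|c-c_d\|_{C^k(U)}=O(\delta^{d-k})$ and $i^*c_d=O(\delta^d)$ on $U$. Apply Lemma~\ref{division} to $c_d$. The exponents $M$ and $M'$ in that lemma do not depend on $d$. Hence on $B(x,(\delta/2)^M)$, the form $\gamma$ is congruent modulo $\J_\bullet$ to a form of $C^k$-norm $O(\delta^{d-M''})$, with $M''$ independent of $d$.

Outside $Z$, all smooth forms of the bidegree in question are sections of $\J_\bullet$. We can therefore patch these representatives with each other, and with $0$, by a partition of unity at the scale $\delta^M$. This costs another fixed power of $\delta$. Since $d$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
Let $0<\epsilon<1/(B^2+B+1)$. By \eqref{nuest} and interpolation, the series $\nu=\sum\nu_j$ converges in $C^\epsilon$. Moreover,
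\[
\omega_j=R_{\delta_j}\Psi-\dbar R_{\delta_j}H_j\Psi
\]
tends to $\Delta^*\Psi=\dbar\varphi$ as a current, since $\|H_j\Psi\|\to0$. Hence
\begin{equation}\label{limit}
\dbar\varphi=\omega_0+\dbar\nu.
\end{equation}

By Lemma~\ref{negligible}, $\sum[\nu_j]$ converges in the Fr\'echet space $\Q_q$. Let $\psi$ be a smooth form which represents the sum. Then the partial sums of $\sum\nu_j$, corrected by suitable elements of $\J_q(\Omega')$, converge to $\psi$ in $C^\infty$. So $\nu-\psi$ is a locally uniform limit of elements of $\J_q(\Omega')$.

By \eqref{nuest} and Lemma~\ref{negligible} we also have
\[
[\omega_0+\dbar\psi]=\lim_{j\to\infty}[\omega_j]=0.
\]
Thus $\omega_0+\dbar\psi$ is a $\dbar$-closed element of $\J_{q+1}(\Omega')$. By \eqref{cartan} it equals $\dbar\eta$ for some $\eta\in\J_q(\Omega')$. We put
\[
\tilde\varphi=\varphi-(\nu-\psi)-\eta.
\]
This form is of class $C^\epsilon$, and it is $\dbar$-closed by \eqref{limit}. Finally, $\tilde\varphi-\varphi$ is a locally uniform limit of elements of $\J_q(\Omega')$, so its pull-back to $Z_\reg$ vanishes.
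\end{proof}

\section{The Dolbeault-Grothendieck lemma}\label{sectdg}

Theorem~\ref{extension} reduces the $\dbar$-equation on $Z$ to the $\dbar$-equation in the ambient space.

\begin{thm}\label{dolbeault}
Let $Z$, $\Omega'$ and $\epsilon$ be as in Theorem~\ref{extension}. Let $\varphi$ be a smooth $\dbar$-closed $(p,q)$-form on $Z$, with $q\geq1$. Then there is a $(p,q-1)$-form $u$ of class $C^{1,\epsilon}$ on $\Omega'$ such that $\dbar u=\varphi$ on $Z\cap\Omega'$. There is also a solution which is of class $C^1$ on $\Omega'$ and smooth on $\Omega'\setminus Z_\sing$.
\end{thm}

\begin{proof}
Since $\Omega'$ is pseudoconvex, we can solve $\dbar u=\tilde\varphi$ in $L^2$ with a suitable smooth weight, see \cite[Chapter~IV]{Ho}. The minimal solution satisfies a first order elliptic system with right-hand side in $C^\epsilon$. By the Schauder estimates it is of class $C^{1,\epsilon}$, and $i^*\dbar u=i^*\varphi$.

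For the last statement, we first regularize $u_0=i^*u$ on the manifold $X=Z_\reg\cap\Omega'$. In a coordinate ball, the Bochner-Martinelli-Koppelman formula gives a form $v$ of class $C^{2,\epsilon}$ such that $u_0-\dbar v$ is smooth, because $\dbar u_0$ is smooth. Moreover, $v$ is smooth wherever $u_0$ is, and $v=0$ if $q=1$. Let $v_t$ be a mollification of $v$, let $\chi$ be a cut-off function in the ball, and replace $u_0$ by
\[
u_0-\dbar(\chi(v-v_t)).
\]
This is again a solution of class $C^{1,\epsilon}$. It is smooth in the interior of $\{\chi=1\}$ and wherever $u_0$ was smooth, and it tends to $u_0$ in $C^1$ as $t\to0$. Repeating this over a locally finite cover, we get a smooth solution $u_1$ on $X$, arbitrarily close to $i^*u$ in the strong $C^1$-topology.

Next, approximate $u$ in the same topology by a smooth form $u_2$ on $\Omega'\setminus Z_\sing$. Since $X$ is a closed submanifold of this set, a tubular neighborhood gives a linear extension operator $P$ for $(p,q-1)$-forms, which is continuous in the strong $C^1$-topologies. Then $u'=u_2+P(u_1-i^*u_2)$ is a smooth solution. We can arrange that $u'-u$ and its first derivatives are bounded by $\dist(\cdot,Z_\sing)^2$. Then $u'$ extends to a form of class $C^1$ on $\Omega'$.
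\end{proof}

\begin{remark}
The solutions of class $C^{1,\epsilon}$ come with estimates. The pairs $(\varphi,u)$ of ambient forms form a Fr\'echet space, which by the theorem projects onto the space of smooth $\varphi$ with $i^*\dbar\varphi=0$. By the open mapping theorem, for each compact $K\subseteq\Omega'$ there are $k$, $C$ and a compact $K'\subseteq\Omega$ such that $u$ can be chosen with $\|u\|_{C^{1,\epsilon}(K)}\leq C\|\varphi\|_{C^k(K')}$.
\end{remark}

Unlike a solution with poles, our solution can be paired with currents that have mass on $Z_\sing$. This gives the following version of Cauchy's theorem.

\begin{cor}
Let $\mu$ be a $\dbar$-closed current of bidegree $(n-p,n-q)$, $q\geq1$, with compact support in $Z\cap\Omega'$. Assume that $\mu$ has order zero as a current in $\Omega'$. Then $\mu.\varphi=0$ for every smooth $\dbar$-closed $(p,q)$-form $\varphi$ on $Z$.
\end{cor}

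\begin{proof}
The current $\mu$ acts on continuous forms, and it vanishes on $\J_q(\Omega')$ since it is a current on $Z$. By Theorem~\ref{extension}, $\mu.\varphi=\mu.\tilde\varphi=\mu.\dbar u$ with $u$ of class $C^1$. This is zero, as one sees by mollifying $u$.
\end{proof}

The exponent $\epsilon$ has to depend on $Z$, already for plane curves and polynomial forms.

\begin{ex}\label{sharp}
Let $0<\alpha<1$ and $k>1/\alpha$. Let $Z\subseteq\C^2$ be the union of the five curves
\[
y=0,\qquad y=cx^m,\quad c\in\{1,\sqrt{-1}\},\ m\in\{k,k+1\},
\]
and let $\varphi=\bar y\,d\bar x$, which is $\dbar$-closed on $Z$ for degree reasons. Assume that $\dbar u=\varphi$ on $Z$, with $u$ of class $C^{1,\alpha}$ near $0$. Then $u(x,0)$ is holomorphic, and so is $u(x,cx^m)-\bar c\bar x^{m+1}/(m+1)$. Put $a=u_y(x,0)$ and $b=u_{\bar y}(x,0)$. By Taylor's formula in $y$,
\[
acx^m+b\bar c\bar x^m=\frac{\bar c\bar x^{m+1}}{m+1}+f_{c,m}(x)+O(|x|^{m(1+\alpha)}),
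\]
where $f_{c,m}$ is holomorphic. Eliminating $a$ from the equations for the two values of $c$, we get
\[
b=\frac{\bar x}{m+1}+\frac{f_m(x)}{\bar x^m}+O(|x|^{m\alpha})
\]
with $f_m$ holomorphic. Hence the mean value of $xb$ over the circle $|x|=\rho$ is $\rho^2/(m+1)+O(\rho^{1+k\alpha})$, both for $m=k$ and for $m=k+1$. This is impossible, since $k\alpha>1$.

Thus there is no solution of class $C^{1,\alpha}$, and consequently no $\dbar$-closed extension of class $C^\alpha$. In particular, for $k=2$ there is no solution of class $C^2$.
\end{ex}

\end{document}
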